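\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand*{\QEDA}{\null\nobreak\hfill\ensuremath{\square}}

\title{A Short Proof of Equilibrium Existence\\ for Carpooling and Toll Pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Amin, Jaillet and Wu \cite{ajw}: the carpooling market of \cite{os} has a competitive equilibrium whenever the network is series-parallel and the riders have a common carpool disutility. We round any fractional plan of trips to an integer plan without losing welfare. A sorting argument moves the traffic onto a fixed list of unit-capacity routes, and a bipartite matching then assigns riders to seats on these routes. The proof quotes only linear programming duality and the integrality of bipartite matching, and it makes no use of gross substitutes. The same two steps also recover the strategyproof equilibrium that is best for all riders.
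\end{abstract}

\section{Introduction}\label{sec:intro}

Driverless cars could make shared rides cheap to arrange, and road tolls give travelers a reason to share them. Ostrovsky and Schwarz \cite{os} modeled the two together as a competitive market. Each road has a capacity and a toll, and riders form groups that choose a route and divide its price. An equilibrium of this market maximizes social welfare, but since riders and cars are indivisible, there may be no equilibrium.

Amin, Jaillet and Wu \cite[Theorem 2]{ajw} found two conditions that together guarantee existence: \emph{the network is series-parallel}, and \emph{all riders have the same carpool disutility}. The task is to show that a linear program, with one variable for each group and route, has an integer optimum. Their proof first shows that the routes chosen by a greedy algorithm suffice. It then extends the trip values to monotone set functions, verifies the gross substitutes condition by a long case analysis, and applies the existence theorem for Walrasian equilibrium \cite{kc} to an auxiliary economy.

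We prove the same theorem by a direct rounding argument (Sec.~\ref{sec:existence}). It is shorter for two reasons. (1) We build the routes, which we call \emph{lanes}, by following the series-parallel construction, and we claim only that \emph{some} rerouting onto the lanes loses no welfare. The parallel step of the induction is then immediate, and the series step is one sorting argument. There is no greedy algorithm to analyze. (2) We divide each lane into \emph{seats}, and charge the $j$-th seat the marginal cost of a $j$-th passenger. Forming groups then becomes matching riders to seats. This replaces the extended value functions, the case analysis, the auxiliary economy and the Walrasian existence theorem.

Sec.~\ref{sec:model} and Sec.~\ref{sec:lp} recall the model and its linear program. Sec.~\ref{sec:vcg}, which is not needed for existence, derives the strategyproof equilibrium of \cite[Theorem 3]{ajw} from our lemmas and a classical property of the assignment game. No result of \cite{ajw} is assumed.

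\subsection*{Related literature}

\noindent\textbf{Carpooling and capacity sharing markets.}
The closest work is \cite{ajw} and its successor \cite{ajpw}, which adds several extensions and again proves existence through greedy routes and gross substitutes. We know of no other proof. We keep three ideas from \cite{ajw}: the passage to a linear program, the plan of fixing unit-capacity routes before forming groups, and the ordering of groups by their sensitivity to travel time.

\noindent\textbf{Flows on series-parallel networks.}
Bein, Brucker and Tamir \cite{bbt} showed that minimum cost flows on these networks can be found greedily. Hoffman \cite{hoffman} treated more general path weights, and Bein, Brucker and Hoffman \cite{bbh} showed that greedy properties of linear programs pass through series and parallel composition. Our recursion, which joins lists in parallel and pairs sorted lists in series, is the usual one in this line of work.

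\noindent\textbf{Assignment problems.}
Splitting a resource into positions with increasing costs is a standard device in scheduling \cite{horn} and load balancing \cite{hllt}; our seats apply it to carpools. Shapley and Shubik \cite{ss} interpreted the dual of the assignment problem as a market, and Demange \cite{demange} and Leonard \cite{leonard} identified its strategyproof outcome.

\section{The Market Model}\label{sec:model}

\subsection{Network, Riders, and Trips}

The model is that of \cite{ajw}. A directed network has one origin, one destination and edge set $E$. Edge $e$ has a positive integer capacity $q_e$ and a travel time $t_e>0$. A \emph{route} is a directed origin-destination path. We write $R$ for the set of routes and $t_r=\sum_{e\in r}t_e$ for the time of route $r$.

Let $M$ be a finite set of riders, and let $A$ be the largest number of riders allowed in a car. The set of \emph{groups} is $B=\{b\subseteq M: 1\le |b|\le A\}$, and a \emph{trip} is a pair $(b,r)\in B\times R$. Rider $m\in b$ values this trip at
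\[
v^m_r(b)=\alpha^m-\beta^m t_r-\gamma^m(|b|)\,t_r .
\]
Here $\alpha^m$ is the value of arriving, $\beta^m\ge0$ is the value of time,\footnote{The sign of $\beta^m$ is implicit in \cite{ajw}, whose proofs use it, and explicit in \cite{ajpw}. Example~\ref{ex:sign} shows that it is needed.} and $\gamma^m\ge0$ is the carpool disutility. We have $\gamma^m(1)=0$, and the increments $\gamma^m(d)-\gamma^m(d-1)$ are non-decreasing for $d=2,\dots,A$. Running the trip costs $c_r(b)=\delta|b|t_r$, where $\delta\ge0$. Its social value is therefore
\begin{equation}\label{eq:V}
V_r(b)=\sum_{m\in b}v^m_r(b)-c_r(b)=\sum_{m\in b}\alpha^m-g(b)\,t_r ,
\end{equation}
where $g(b)=\sum_{m\in b}\bigl(\beta^m+\gamma^m(|b|)+\delta\bigr)\ge0$ is the \emph{sensitivity} of the group.

\subsection{Market Equilibrium}

A \emph{trip vector} is a vector $x\in\{0,1\}^{B\times R}$ that satisfies
\begin{align}
\sum_{r\in R}\sum_{b\ni m}x_r(b)&\le1, \quad\ \forall m\in M,\label{eq:rider}\\
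\sum_{r\ni e}\sum_{b\in B}x_r(b)&\le q_e,\quad \forall e\in E.\label{eq:edge}
\end{align}
Trip $(b,r)$ is \emph{organized} if $x_r(b)=1$. An \emph{outcome} $(x,p,\tau)$ consists of a trip vector, payments $p\in\mathbb R^M$ and tolls $\tau\in\mathbb R^E_{\ge0}$. It gives rider $m$ the utility
\begin{equation}\label{eq:u}
u^m=\sum_{r\in R}\sum_{b\ni m}v^m_r(b)\,x_r(b)-p^m .
\end{equation}
We abbreviate $u(b)=\sum_{m\in b}u^m$, $p(b)=\sum_{m\in b}p^m$ and $\tau(r)=\sum_{e\in r}\tau_e$.

\begin{definition}\label{def:eq}
An outcome is a \emph{market equilibrium} if it has four properties.
\begin{itemize}
\item \emph{Individual rationality:} $u^m\ge0$ for every rider $m$.
\item \emph{Stability:} $u(b)\ge V_r(b)-\tau(r)$ for every trip $(b,r)$.
\item \emph{Budget balance:} $p(b)=\tau(r)+c_r(b)$ for every organized trip $(b,r)$, and $p^m=0$ for every rider who is in no organized trip.
\item \emph{Market clearing:} $\tau_e=0$ for every edge at which \eqref{eq:edge} is strict.
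\end{itemize}
\end{definition}

\section{Primal and Dual Programs}\label{sec:lp}

Maximizing welfare over fractional trips gives the program
\begin{equation}\tag{LP}\label{eq:LP}
\max_{x\ge0}\ S(x)=\sum_{b\in B}\sum_{r\in R}V_r(b)\,x_r(b)
\quad\text{s.t. \eqref{eq:rider} and \eqref{eq:edge}.}
\end{equation}
It is feasible and bounded, and its integer solutions are the trip vectors. Its dual is
\begin{equation}\tag{D}\label{eq:D}
\min_{u,\tau\ge0}\ \sum_{m\in M}u^m+\sum_{e\in E}q_e\tau_e
\quad\text{s.t. } u(b)+\tau(r)\ge V_r(b),\quad\forall (b,r)\in B\times R .
\end{equation}
We use the duality theorem in its usual form \cite[Ch.~5]{schrijver}. A feasible and bounded linear program and its dual have optimal solutions of equal value, and two feasible solutions are both optimal exactly when they satisfy complementary slackness. The next lemma is the standard translation used in \cite[Theorem 1]{ajw}; its proof is in Appendix~\ref{app:lp}.

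\begin{lemma}\label{lem:dual}
An outcome $(x,p,\tau)$ with utilities $u$ is a market equilibrium if and only if $x$ is optimal in \eqref{eq:LP} and $(u,\tau)$ is optimal in \eqref{eq:D}. Hence an equilibrium exists exactly when some trip vector is optimal in \eqref{eq:LP}.
\end{lemma}

\section{Existence of Market Equilibrium}\label{sec:existence}

\begin{definition}[Series-parallel network]\label{def:sp}
A single edge from origin to destination is \emph{series-parallel}. So is the network obtained from two disjoint series-parallel networks $G^1,G^2$ by joining them \emph{in parallel} (identifying their origins, and identifying their destinations) or \emph{in series} (identifying the destination of $G^1$ with the origin of $G^2$).
\end{definition}

\begin{theorem}[Amin, Jaillet and Wu \cite{ajw}]\label{thm:main}
Suppose that the network is series-parallel and that $\gamma^m=\gamma$ for all $m\in M$. Then a market equilibrium exists.
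\end{theorem}

The proof has two parts. Part 1 moves a fractional solution onto lanes, and uses only the hypothesis on the network. Part 2 rounds it to a trip vector, and uses only the hypothesis on $\gamma$. Lemmas~\ref{lem:lanes} and~\ref{lem:seats} are proved in Appendix~\ref{app:existence}.

\vspace{0.2cm}
\noindent\underline{Part 1.}
A \emph{flow} is a vector $x\in\mathbb R_{\ge0}^{B\times R}$ that satisfies the edge constraints \eqref{eq:edge}. Its \emph{volumes} and its \emph{time cost} are
\[
f(b)=\sum_{r}x_r(b),\qquad T(x)=\sum_{b,r}g(b)\,t_r\,x_r(b).
\]
A \emph{lane system} is a finite list $L$ of routes, with repetitions allowed, such that each edge $e$ lies on at most $q_e$ entries. The entries are called \emph{lanes}. A \emph{lane flow} is a vector $y\in\mathbb R_{\ge0}^{B\times L}$ with $\sum_b y_l(b)\le1$ for each lane $l$. Its volumes, time cost and welfare are defined as for flows, with lanes in place of routes.

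\begin{lemma}\label{lem:lanes}
Every series-parallel network has a lane system $L$, which does not depend on the riders, with the following property. For every flow $x$ there is a lane flow $y$ with the same volumes and with $T(y)\le T(x)$.
\end{lemma}

The idea is that the cheapest way to load any list of lanes is to put the most sensitive unit of traffic on the fastest lane, the next unit on the next lane, and so on. When two networks are joined in series, the same unit therefore takes the $k$-th fastest lane in both, and these two lanes can be glued together.

By \eqref{eq:V}, welfare equals $\sum_b f(b)\sum_{m\in b}\alpha^m$ minus the time cost. So the lane flow in Lemma~\ref{lem:lanes} also satisfies $S(y)\ge S(x)$.

\vspace{0.2cm}
\noindent\underline{Part 2.}
Put $\theta(0)=0$ and $\theta(d)=d\gamma(d)+d\delta$ for $1\le d\le A$, so that
\[
V_r(b)=\sum_{m\in b}(\alpha^m-\beta^mt_r)-\theta(|b|)\,t_r .
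\]
Let $\Delta_j=\theta(j)-\theta(j-1)$. Give each lane $l$ the \emph{seats} $(l,1),\dots,(l,A)$, and form the complete bipartite graph between riders and seats, with weights
\[
w^m_{l,j}=\alpha^m-\beta^mt_l-\Delta_j\,t_l .
\]
Let $\nu$ be the largest weight of a matching in this graph; riders and seats may stay unmatched. We need the integrality of bipartite matching.

\begin{lemma}[{\cite[Ch.~18]{schrijver}}]\label{lem:matching}
Consider a finite bipartite graph with real edge weights $w$. Let $\xi$ be a \emph{fractional matching}, that is, a non-negative vector on the edges whose sum at each vertex is at most $1$. Then some matching has weight at least $w\cdot\xi$.
\end{lemma}

\begin{lemma}\label{lem:seats}
Suppose that $\gamma^m=\gamma$ for all $m\in M$, and let $L$ be a lane system.
\begin{itemize}
\item[(a)] If the volumes of a lane flow $y$ satisfy $\sum_{b\ni m}f(b)\le1$ for all $m$, then $S(y)\le\nu$.
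\item[(b)] Some trip vector $x^*$ has $S(x^*)\ge\nu$.
\end{itemize}
\end{lemma}

A group that sits in the first seats of a lane has weight equal to its social value, which turns a lane flow into a fractional matching. A group that sits in any other seats has no more weight, which turns a matching into trips.

\vspace{0.2cm}
\noindent\emph{Proof of Theorem~\ref{thm:main}.}
Take $L$ from Lemma~\ref{lem:lanes} and $x^*$ from Lemma~\ref{lem:seats}(b). Let $x$ be feasible in \eqref{eq:LP}, and let $y$ be the lane flow that Lemma~\ref{lem:lanes} gives for $x$. It has the volumes of $x$, so by \eqref{eq:rider} Lemma~\ref{lem:seats}(a) applies. Thus
\begin{equation}\label{eq:chain}
S(x)\le S(y)\le\nu\le S(x^*).
\end{equation}
The trip vector $x^*$ is therefore optimal in \eqref{eq:LP}, and Lemma~\ref{lem:dual} gives an equilibrium. \QEDA

\vspace{0.2cm}
Examples in \cite{ajw,ajpw} show that neither hypothesis of the theorem can be dropped. The same is true of the convention that values of time are non-negative.

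\begin{example}\label{ex:sign}
{\normalfont An edge of time $1$ is followed by two parallel edges of times $1$ and $2$. All capacities are $3$, and $A=2$, $\gamma=0$, $\delta=0$. Three riders value a trip of time $t$ at $5-t$. Three others value it at $t$, so that they have $\beta^m=-1$. Each rider gets $3$ on the preferred route and $2$ on the other. Sending each of the six pairs of like riders on its preferred route with volume $1/2$ is feasible in \eqref{eq:LP} and has welfare $18$. A trip vector would need four cars to reach $18$, but only three can pass. By Lemma~\ref{lem:dual}, whose proof does not use the sign of $\beta^m$, there is no equilibrium.}
\end{example}

\section{Rider Utilities and Strategyproofness}\label{sec:vcg}

We keep the hypotheses of Theorem~\ref{thm:main}. By \eqref{eq:chain}, $\nu$ is the optimal welfare. Let $\nu^{-m}$ be the largest weight of a matching that avoids rider $m$. The lanes do not depend on the riders, so $\nu^{-m}$ is the optimal welfare of the market without $m$. The Vickrey--Clarke--Groves utility of rider $m$ is
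\[
u^{m\dagger}=\nu-\nu^{-m}\ge0 .
\]
Given an optimal trip vector $x^*$, let $p^\dagger$ be the payments that yield $u^\dagger$ in \eqref{eq:u}. As in \cite{ajw}, we consider a platform that knows $\gamma$ and asks each rider to report $(\alpha^m,\beta^m)$.

\begin{theorem}[Amin, Jaillet and Wu \cite{ajw}]\label{thm:vcg}
There are tolls $\tau^\dagger$ for which $(x^*,p^\dagger,\tau^\dagger)$ is a market equilibrium. Among all equilibria, it gives every rider the largest utility and collects the smallest total toll $\sum_e q_e\tau_e$. If the platform implements it for the reported parameters, no rider gains by misreporting.
\end{theorem}

The proof, in Appendix~\ref{app:vcg}, uses Lemma~\ref{lem:lanes} to convert seat prices into edge tolls. The seat prices come from the following classical result on the assignment game.\footnote{It is usually stated for non-negative weights. Replacing $w$ by $\max\{w,0\}$ changes neither $\nu$ nor any $\nu^{-m}$, so it holds for real weights.}

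\begin{lemma}[{\cite{demange,leonard}; see \cite[Ch.~8]{rs}}]\label{lem:leonard}
There are prices $\pi_{l,j}\ge0$ such that $u^{m\dagger}+\pi_{l,j}\ge w^m_{l,j}$ for all riders and seats, and $\sum_m u^{m\dagger}+\sum_{l,j}\pi_{l,j}=\nu$.
\end{lemma}

The trips and payments of this equilibrium are easy to compute. A matching occupies at most $|M|$ lanes, and moving the occupants of a lane to an empty faster lane does not lower its weight. It is thus enough to keep the $|M|$ fastest lanes at each step of the construction of $L$. One matching problem with at most $A|M|$ seats then gives $x^*$, and $|M|$ further ones give $p^\dagger$. The tolls are still obtained from a linear program.

\section{Concluding Remarks}

Under the conditions of \cite{ajw}, organizing carpools is a problem of matching riders to seats. The series-parallel structure lets us choose the lanes without knowing the riders, and the common disutility lets us price a seat without knowing who takes the others.

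The proof also covers the static model of \cite{ajpw}, where each rider bears a further common disutility $\kappa(|b|)$ that does not grow with travel time and satisfies the same conditions as $\gamma$. Its contribution to welfare depends only on the volumes, so Part 1 is unchanged. In Part 2 one subtracts from $w^m_{l,j}$ the $j$-th increment of $d\kappa(d)$, which is non-decreasing in $j$. We have not treated the multi-period model of \cite{ajpw}, and it would be interesting to have an equally short proof there.

\newpage
\appendix

\section{Proof for Section~\ref{sec:lp}}\label{app:lp}

\noindent\emph{Proof of Lemma~\ref{lem:dual}.}
In any outcome, $x$ is feasible in \eqref{eq:LP} and $\tau\ge0$. Individual rationality and stability say that $(u,\tau)$ is feasible in \eqref{eq:D}. By \eqref{eq:u}, an organized trip has
\[
p(b)-c_r(b)-\tau(r)=V_r(b)-u(b)-\tau(r),
\]
and a rider in no organized trip has $p^m=-u^m$. Budget balance thus says that the dual constraint is tight when $x_r(b)>0$, and that $u^m=0$ when \eqref{eq:rider} is strict. Market clearing says that $\tau_e=0$ when \eqref{eq:edge} is strict. These are the complementary slackness conditions, which proves the first claim. Given a trip vector that is optimal in \eqref{eq:LP}, we obtain an equilibrium by taking an optimal solution $(u,\tau)$ of \eqref{eq:D} and solving \eqref{eq:u} for $p$. \QEDA

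\section{Proofs for Section~\ref{sec:existence}}\label{app:existence}

\noindent\emph{Proof of Lemma~\ref{lem:lanes}.}
We first record a form of the rearrangement inequality. Fix an ordering of $B$ by non-increasing sensitivity. Consider lanes $1,\dots,n$ with times $t_1\le\dots\le t_n$, and volumes $f$ with total at most $n$. Starting from $0$, lay intervals $I_b$ of length $f(b)$ end to end in the fixed order. The \emph{sorted} lane flow is
\begin{equation}\label{eq:sorted}
y_k(b)=\text{length of } I_b\cap[k-1,k],\qquad k=1,\dots,n .
\end{equation}
It has the least time cost among all lane flows with volumes $f$. Indeed, for any such lane flow $y$, put $H_k=\sum_{i\le k}\sum_b g(b)y_i(b)$. Summation by parts gives
\[
T(y)=t_n\sum_b g(b)f(b)-\sum_{k=1}^{n-1}(t_{k+1}-t_k)H_k .
\]
The first $k$ lanes hold a volume of at most $k$, of which at most $f(b)$ belongs to group $b$. Since $g\ge0$, the sum $H_k$ is largest when they hold the $k$ most sensitive units of volume, or all the volume if there is less than $k$. The sorted lane flow does this for every $k$ at once.

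We now construct $L$ by induction on the network.

\emph{Single edge $e$.} Let $L$ consist of $q_e$ copies of the only route, and divide $x$ equally among them.

\emph{Parallel composition.} Let $L$ consist of the lanes of the systems $L^1$ and $L^2$ of the two parts. Every route lies in one part, so $x$ consists of a flow on $G^1$ and a flow on $G^2$. Apply the induction hypothesis to each.

\emph{Series composition.} Number the lanes of $L^1$, and those of $L^2$, by non-decreasing time, and let $n=\min\{|L^1|,|L^2|\}$. For $k\le n$, let lane $k$ of $L$ be lane $k$ of $L^1$ followed by lane $k$ of $L^2$. The parts share no edge, so $L$ is a lane system.

Let $x$ be a flow with volumes $f$. Cutting each route at the common vertex gives flows $x^1$ on $G^1$ and $x^2$ on $G^2$. Both have volumes $f$, and $T(x)=T(x^1)+T(x^2)$. By induction, each $L^i$ carries a lane flow $y^i$ with volumes $f$ and $T(y^i)\le T(x^i)$. In particular, the total volume is at most $n$. By the first paragraph, we may take both $y^1$ and $y^2$ to be sorted. Formula \eqref{eq:sorted} does not involve the travel times, so $y^1_k(b)=y^2_k(b)$ for $k\le n$, and all later lanes are empty. These common values define a lane flow $y$ on $L$ with volumes $f$, and
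\[
T(y)=T(y^1)+T(y^2)\le T(x^1)+T(x^2)=T(x).
\]
This completes the induction. The construction of $L$ used only the network. \QEDA

\vspace{0.3cm}
\noindent\emph{Proof of Lemma~\ref{lem:seats}.}
We have $\Delta_1=\delta$ and
\[
\Delta_j=\delta+\gamma(j)+(j-1)\bigl(\gamma(j)-\gamma(j-1)\bigr),\qquad j=2,\dots,A .
\]
The increments of $\gamma$ are non-decreasing and start at $\gamma(2)\ge0$, so $\Delta_1\le\dots\le\Delta_A$. Any $d$ of the numbers $\Delta_j$ therefore sum to at least $\Delta_1+\dots+\Delta_d=\theta(d)$. Hence, if the members $m$ of a group $b$ take distinct seats $(l,j(m))$ on one lane, then
\begin{equation}\label{eq:seat}
\sum_{m\in b}w^m_{l,j(m)}\le V_l(b),\quad\text{with equality if they take the first $|b|$ seats.}
\end{equation}

(a) Number the members of each group in any way. Let $\xi^m_{l,j}$ be the sum of $y_l(b)$ over the groups $b$ whose $j$-th member is $m$. The sum of $\xi$ at rider $m$ is $\sum_{b\ni m}f(b)\le1$, and its sum at seat $(l,j)$ is at most $\sum_b y_l(b)\le1$. So $\xi$ is a fractional matching. Its weight is $S(y)$ by the equality case of \eqref{eq:seat}, and Lemma~\ref{lem:matching} gives $S(y)\le\nu$.

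(b) Take a matching of weight $\nu$. On each lane with an occupied seat, organize one trip consisting of the riders seated there. These groups are disjoint and $L$ is a lane system, so the trips form a trip vector $x^*$. Summing \eqref{eq:seat} over the occupied lanes gives $\nu\le S(x^*)$. \QEDA

\section{Proof for Section~\ref{sec:vcg}}\label{app:vcg}

\noindent\emph{Proof of Theorem~\ref{thm:vcg}.}
Take $\pi$ from Lemma~\ref{lem:leonard}. The equality case of \eqref{eq:seat} gives $V_l(b)-u^\dagger(b)\le\sum_j\pi_{l,j}$ for every group and lane. Let $x$ be any flow, and let $y$ be the lane flow given by Lemma~\ref{lem:lanes}. The two have the same volumes and $S(x)\le S(y)$, so
\[
\sum_{b,r}\bigl(V_r(b)-u^\dagger(b)\bigr)x_r(b)\le\sum_{b,l}\bigl(V_l(b)-u^\dagger(b)\bigr)y_l(b)\le\sum_{l,j}\pi_{l,j}.
\]
Maximizing the left side over all flows is a linear program. Its dual provides $\tau^\dagger\ge0$ with $\tau^\dagger(r)\ge V_r(b)-u^\dagger(b)$ for all trips and $\sum_e q_e\tau^\dagger_e\le\sum_{l,j}\pi_{l,j}$. Thus $(u^\dagger,\tau^\dagger)$ is feasible in \eqref{eq:D} with value at most $\nu$, and so it is optimal. By Lemma~\ref{lem:dual}, $(x^*,p^\dagger,\tau^\dagger)$ is an equilibrium.

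In any equilibrium, $(u,\tau)$ is feasible in \eqref{eq:D} with value $\nu$. Deleting $u^m$ leaves a feasible dual solution for the market without $m$. Hence $\nu-u^m\ge\nu^{-m}$, that is, $u^m\le u^{m\dagger}$. The total toll equals $\nu-\sum_m u^m$, so it is smallest at $u^\dagger$.

The last claim is the usual Vickrey--Clarke--Groves argument. Fix the reports of the riders other than $m$, and compute $S$, $\nu$ and $\nu^{-m}$ from these reports and the true parameters of $m$. Suppose that a report by $m$ leads to the welfare function $S'$ and the trip vector $x'$. The utility of $m$, measured with the reported parameters, is $S'(x')-\nu^{-m}$. The true value of $m$'s trip differs from the reported value by $S(x')-S'(x')$. The true utility is therefore $S(x')-\nu^{-m}\le\nu-\nu^{-m}$, and a truthful report attains this bound. \QEDA

\end{document}
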